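\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\sectionprl}[1]{{\par\it #1.---}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Idrift}{\mathcal{I}^{\mathrm{drift}}}
\newcommand{\Inoise}{\mathcal{I}^{\mathrm{noise}}}
\newcommand{\Iopt}{\mathcal{I}^{\mathrm{opt}}}
\newcommand{\idrift}{i^{\mathrm{drift}}}
\newcommand{\inoise}{i^{\mathrm{noise}}}

\begin{document}
\title{A drift-only speed limit for information acquisition in stochastic gradient descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Training transfers information about the data-generating process into the parameters of a model.
Within a Gaussian approximation of stochastic gradient descent (SGD), Kobayashi and Dechant bounded the rate of this transfer by the sum of a drift budget and a noise budget.
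Here we remove both the approximation and the noise budget.
While the parameters lie in a compact region where the gradient noise has a nondegenerate continuous component, the Fisher information gained in step $k$ exceeds the drift budget by at most $C(\eps+1/k)$, where $\eps$ is the learning rate.
This holds for smooth nonconvex losses, non-Gaussian data and any batch size, uniformly in time and in the initialization.
The coefficient of the drift budget and the order of the remainder are both optimal.
For heavy-tailed additive noise of index $1<\alpha<2$, we obtain a speed limit of order $\eps^{2/\alpha-1}$ with an optimal exponent.
The fluctuations of SGD thus limit information acquisition but, to leading order, do not provide a second channel for it.
\end{abstract}

\maketitle

\sectionprl{Introduction}
A learning system stores what it has seen in a finite set of fluctuating variables.
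For models trained by stochastic gradient descent (SGD), the fluctuations come from the sampling of mini-batches and are commonly modeled by a Langevin equation~\cite{Li,Mandt}.
Information-theoretic methods have been used to study the thermodynamic cost of learning~\cite{Goldt} and the passage of information through trained networks~\cite{Weimar}.
They also allow one to ask how quickly training can encode a given property of the data.

Kobayashi and Dechant~\cite{KD} made this question precise.
If the data are generated with a real parameter $z$, the trainable parameters $\theta$ after $k$ steps carry the Fisher information
\begin{gather}\label{eq:F}
\mathcal F_k\coloneqq\langle s_k^2\rangle_k,\qquad s_k\coloneqq\partial_z\ln p_k(\theta|z).
\end{gather}
Replacing an SGD step by a Gaussian transition and applying the chain rule for Fisher information~\cite{Zamir}, they obtained
\begin{gather}\label{eq:KD}
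\mathcal J_k\coloneqq\mathcal F_{k+1}-\mathcal F_k\le\Idrift_k+\Inoise_k .
\end{gather}
The two budgets measure how the mean and the covariance of the gradient depend on $z$.
Both are of order one in the learning rate, and the second was interpreted as a possible additional route for acquiring information.

Related results have since appeared for continuous time.
Odajima and Dechant~\cite{OD} derived a balance equation and a speed limit for the Fisher information of Langevin systems, and also considered parameters in the diffusion matrix.
Van Vu \emph{et al.}~\cite{VanVu} defined a variational cost for perturbations of Markov processes, and represented a change of the diffusion matrix by an auxiliary drift that injects the same probability current.
This auxiliary drift involves the gradient of the evolving density, which is unknown for a nonlinear model.
Moreover, accuracy of a diffusion approximation for smooth observables does not imply accuracy for Fisher information, which is sensitive to arbitrarily fine structure.
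An actual SGD step can carry far more information than Eq.~\eqref{eq:KD} allows.

In this Letter, we prove a speed limit for the discrete, non-Gaussian algorithm.
It shows that the noise budget, together with all information in higher cumulants of the gradient, contributes only a vanishing remainder.
The closest precedent known to us is the central limit theorem in Fisher information for a location parameter and sums of independent variables~\cite{JB,ABBN,BCG}.
Our result concerns a general parameter and a nonlinear recursion, and bounds each individual step at arbitrarily late times.
We show that it is sharp and apply it to regression and to nonlinear networks.
We then treat heavy-tailed gradient noise, a direction left open in Ref.~\cite{KD}.

\sectionprl{Discrete learning dynamics}
We consider parameters $\theta\in\mathbb R^d$ updated by
\begin{gather}\label{eq:sgd}
\theta_{k+1}=\theta_k+\eps\,G(\theta_k,b_k),
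\end{gather}
where the $b_k$ are independent, identically distributed, and independent of $\theta_0$.
For SGD, $b=\{(x_i,y_i)\}_{i=1}^m$ is a fresh mini-batch and $G=-m^{-1}\sum_i\nabla_\theta L(\theta;x_i,y_i)$ for a loss $L$.
This corresponds to the infinite-dataset limit of Ref.~\cite{KD}.
We write $\E$ for the average over one batch at fixed $\theta$, $\langle\cdot\rangle$ for the average over training runs, and $\langle\cdot\rangle_k$ for the average over $p_k$.

Let $P\phi(\theta)\coloneqq\E[\phi(\theta+\eps G)]$ be the transition operator.
At the value of $z$ under study, its derivative is expressed by a score $\ell(\theta,b)$,
\begin{gather}\label{eq:score}
\partial_zP\phi=\E[\ell\,\phi(\theta+\eps G)],\qquad\E\ell=0 .
\end{gather}
For SGD, $\ell$ is the score of the batch, and $\E\ell^2=m\mathcal F^{\rm data}$, where $\mathcal F^{\rm data}$ is the Fisher information of one sample.
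We assume that $G$ has a finite second moment and that finite trajectories form a regular statistical model, in the usual sense of differentiability in quadratic mean.
For SGD the latter holds whenever the data and the initial distribution are regular.

With $a\coloneqq\E G$, $D\coloneqq\operatorname{Cov}G$ and $\partial_za=\E[\ell G]$, we split the score into its linear regression on $G$ and a residual,
\begin{gather}\label{eq:split}
\ell=\ell_\parallel+\ell_\perp,\quad\ell_\parallel\coloneqq v\cdot(G-a),\quad v\coloneqq D^{-1}\partial_za .
\end{gather}
The pseudoinverse is used where $D$ is singular.
Then $\E\ell_\perp=0$ and $\E[\ell_\perp G]=0$.
The corresponding local budgets are
\begin{subequations}\label{eq:budgets}
\begin{align}
\idrift(\theta)&\coloneqq\E\ell_\parallel^2=(\partial_za)^\top D^{-1}\partial_za,\\
\inoise(\theta)&\coloneqq\E\ell_\perp^2,
\end{align}
\end{subequations}
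and $\Idrift_k$ and $\Inoise_k$ are their averages over $p_k$.
In statistics, $\idrift$ is known as the Godambe information~\cite{Godambe}, and it is a \emph{lower} bound on the Fisher information of the gradient~\cite{Stein}.

The Gaussian step of Ref.~\cite{KD} is the special case $G=a+D^{1/2}b$ with $b$ standard normal and $\ell$ the score of the Gaussian kernel.
There, $\inoise=\|K\|_{\rm F}^2/2$ with $K\coloneqq D^{-1/2}(\partial_zD)D^{-1/2}$, so Eq.~\eqref{eq:budgets} reproduces the budgets in Eq.~\eqref{eq:KD}.
In general, $\inoise$ also contains non-Gaussian information.
For example, take $G=y-\theta$ and $y=z+\eta$, where $\eta$ has variance $\sigma^2$.
The Gaussian budgets add up to $1/\sigma^2$.
The first step from a fixed $\theta_0$ instead acquires $\mathcal F^{\rm data}$, which is arbitrarily larger if $\eta$ is a mixture of two narrow peaks.

\sectionprl{Drift-only speed limit}
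Let $\Omega\subset\mathbb R^d$ be compact, with an open neighborhood $\mathcal O$.
We make two assumptions, both local in $\theta$.

(A) On $\mathcal O$, $G$ is twice and $\ell$ is once continuously differentiable in $\theta$.
These functions and derivatives are bounded by some $B(b)\ge1$ that has finite moments of all orders.

(B) The batch distribution has a continuous component that moves the gradient in every direction.
Precisely, there are a bounded open subset $O$ of a Euclidean space and a map $\xi\mapsto b(\xi)$ on $O$ such that the law of $b$ dominates a positive multiple of the image of the uniform distribution.
The function $G(\theta,b(\xi))$ is smooth on $\mathcal O\times O$, and for each $\theta\in\Omega$ the vectors $\partial G/\partial\xi_\mu$, taken over all $\mu$ and $\xi\in O$, span $\mathbb R^d$.

Assumption (B) does not require $G$ to have a density in $\mathbb R^d$.
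It allows $m=1$ and discrete labels.
For the Gaussian step with smooth coefficients, both assumptions hold as soon as $D$ is invertible on $\Omega$.

Our main result is the following.
\emph{Under (A) and (B), there are constants $c,C>0$ such that, for all $0<\eps\le1$, all $k\ge1$ and all initial distributions,}
\begin{gather}\label{eq:main}
\mathcal J_k\le\Idrift_k+C\Big(\eps+\frac1k\Big)+\big\langle\mathbf 1_{\mathcal A_k}\inoise(\theta_k)\big\rangle .
\end{gather}
\emph{Here $\mathcal A_k$ is the event that $\theta_k$ or $\theta_{k-M}$ lies outside $\Omega$, with $M\coloneqq\min(k,\lfloor c/\eps\rfloor)$.}

The noise budget is thus charged only to runs that are outside $\Omega$, where nothing has been assumed.
For SGD, the last term is at most $m\mathcal F^{\rm data}\Pr(\mathcal A_k)$, and it vanishes if the dynamics stays in $\Omega$.
In that case, over a training time $t=k\eps$ the information acquired beyond the drift budget is $O(t+\ln k)$, whereas Eq.~\eqref{eq:KD} allows an amount of order $t/\eps$.
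Neither convexity nor convergence to a stationary state is required.

\sectionprl{Optimal one-step budget}
The derivation starts from the variational formula~\cite{Huber}
\begin{gather}\label{eq:var}
\mathcal F_k=\sup_\phi\big[2\partial_z\langle\phi\rangle_k-\Var_k\phi\big],
\end{gather}
where $\phi$ ranges over bounded observables.
Define the one-step response $\mathcal R(\phi)\coloneqq\langle\partial_zP\phi\rangle_k$ and the one-step variance $\mathcal V(\phi)\coloneqq\langle P\phi^2-(P\phi)^2\rangle_k$.
The product rule and the law of total variance give
\begin{multline}\label{eq:total}
2\partial_z\langle\phi\rangle_{k+1}-\Var_{k+1}\phi\\
=\big[2\langle s_kP\phi\rangle_k-\Var_kP\phi\big]+\big[2\mathcal R(\phi)-\mathcal V(\phi)\big].
\end{multline}
The first bracket is at most $\mathcal F_k$, and hence
\begin{gather}\label{eq:opt}
\mathcal J_k\le\Iopt_k\coloneqq\sup_\phi\big[2\mathcal R(\phi)-\mathcal V(\phi)\big].
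\end{gather}
This is a one-step version of the cost of Ref.~\cite{VanVu}, restricted to observables of the new state.

No smaller bound can be formed from the update rule and the distribution $p_k$ at the given $z$.
Indeed, for any $\phi$, the family $p_k[1+(z'-z)(P\phi-\langle P\phi\rangle_k)]$, with $z'$ near $z$, makes the first bracket in Eq.~\eqref{eq:total} equal to $\mathcal F_k$.
Its flow is therefore at least $2\mathcal R(\phi)-\mathcal V(\phi)$.

To bound $\Iopt_k$, we use the freedom to change the score.
Suppose that $h(\theta,b)$ satisfies $\E h=0$ and $\mathcal R(\phi)=\langle h\,\phi(\theta_{k+1})\rangle$ for all $\phi$.
Completing the square at fixed $\theta_k$ yields
\begin{gather}\label{eq:h}
\Iopt_k\le\langle h^2\rangle .
\end{gather}
The choice $h=\ell$ gives Eq.~\eqref{eq:KD}.
Other choices exist because many pairs $(\theta_k,b_k)$ lead to the same $\theta_{k+1}$.

In the Supplementary Material, we first show that the preceding $M$ steps smooth the distribution on the length scale $\eps\sqrt M$, except for a mass $O(1/M)$ and for runs that were outside $\Omega$.
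On the smooth part, we construct a score $h$ in which the contributions of $\ell_\perp$ from neighboring values of $\theta_k$ cancel.
Its cost is the drift budget plus $O(1/M)$.
This proves Eq.~\eqref{eq:main}, even with $\Iopt_k$ on the left.

The size of the remainder has a simple interpretation.
Since $\ell_\perp$ changes neither the normalization nor the mean of a step, it can act only through the curvature of the distribution.
Its effect is reduced by the squared ratio of the step length $\eps$ to the smoothing length $\eps\sqrt M$.

\sectionprl{Sharpness}
The drift budget is attained by every SGD model satisfying our assumptions.
For a fixed $\theta_0$ in the interior of $\Omega$, every limit point of $\mathcal F_k$ as $\eps\to0$ obeys
\begin{gather}\label{eq:attain}
0\le\mathcal F_k-k\,\idrift(\theta_0)\le C(1+\ln k).
\end{gather}
The remainder is also of optimal order.
There is a scalar model with zero drift budget in which, for every $k\ge1$ and $\eps\le1/2$, a $z$-independent Gaussian initialization gives
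\begin{gather}\label{eq:lower}
\mathcal J_k\ge\frac1{24}\Big(\eps+\frac1k\Big),
\end{gather}
while $\Pr(\mathcal A_k)$ is exponentially small in $1/\eps$.
Both statements are proved in the End Matter.

\sectionprl{Basis-function regression}
Consider $f_\theta(x)=\theta^\top\Psi(x)$ with the squared loss and $H\coloneqq\E[\Psi\Psi^\top]$ invertible and independent of $z$.
Near the optimum $\theta_{\rm st}$, Ref.~\cite{KD} uses Gaussian steps with $a=-H(\theta-\theta_{\rm st})$ and constant $D$.
For this model and Gaussian $p_k$, the optimal budget can be computed exactly.
In coordinates where $\theta_{k+1}$ has unit covariance and $\eps^2D=\operatorname{diag}(\gamma_i)$,
\begin{gather}\label{eq:ou}
\Iopt_k=\Idrift_k+\frac12\sum_{i,j}\frac{K_{ij}^2}{\gamma_i^{-1}+\gamma_j^{-1}-1}.
\end{gather}
The number $\gamma_i$ is the fraction of the variance in direction $i$ that comes from the last step.
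Equation~\eqref{eq:KD} corresponds to setting every $\gamma_i$ to one.
If $H$ and $D$ commute and $\eps\lambda_{\max}\le1$, with $\lambda_{\max}$ the largest eigenvalue of $H$, we obtain the dimension-free bound
\begin{gather}\label{eq:ou2}
\mathcal J_k\le\Idrift_k+\Big(2\eps\lambda_{\max}+\frac1{k+1}\Big)\Inoise_k .
\end{gather}

Equation~\eqref{eq:main} applies to the actual SGD iterates, including those far from convergence.
For the linear and sinusoidal targets of Ref.~\cite{KD}, (A) and (B) hold on every ball.
If $\Omega$ is the ball of radius $r_0+1$ around $\theta_{\rm st}$, then for all $k$,
\begin{gather}\label{eq:escape}
\Pr(\mathcal A_k)\le\Pr(|\theta_0-\theta_{\rm st}|>r_0)+C\eps .
\end{gather}
For a bounded initialization, the last term of Eq.~\eqref{eq:main} is thus absorbed into the remainder.

Reference~\cite{KD} observed that the noise budget leaves no feature in the flow for the linear target, and connected this to the convexity of the loss.
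Equation~\eqref{eq:main} shows that the suppression does not depend on convexity.

\sectionprl{Nonlinear networks}
Let $f_\theta(x)$ be smooth, and analytic in $x$, as for a $\tanh$ network of any depth.
For regression with the squared loss and a continuous joint density of $(x,y)$, assumption (B) holds whenever $D$ is invertible on $\Omega$ (see End Matter).
This is the condition already needed to write down the Gaussian budgets.
The same is true for binary classification with the logistic loss and overlapping continuous class densities, provided that $f_\theta$ is not a constant function.
For $\tanh$ networks, (A) holds if the data and their score have finite moments.
With one sigmoidal hidden layer, the derivatives $\partial f_\theta/\partial\theta_i$ are linearly independent exactly when no hidden unit can be removed or merged~\cite{Fukumizu}.

A nonconvex example with no exceptional runs is the neuron $f_\theta(x)=\tanh(\theta\cdot x)$, trained on bounded regression data of this kind with weight decay $\mu>0$.
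Here the vectors $\nabla_\theta f_\theta(x)$ span $\mathbb R^d$ at every $\theta$, and $|G+\mu\theta|$ is bounded.
For $\eps\mu\le1$, every sufficiently large centered ball is invariant.
Starting inside it, we have $\mathcal J_k\le\Idrift_k+C(\eps+1/k)$ throughout training.

The speed limit also forces different properties of the data to compete.
Let there be $N_Z$ data-generating parameters $z_j$, in coordinates where the Fisher matrix of one sample is the identity.
Their batch scores satisfy $\E[\ell_i\ell_j]=m\delta_{ij}$.
Bessel's inequality, applied to each component of $D^{-1/2}(G-a)$, gives $\sum_j\idrift_{z_j}\le md$.
For dynamics confined to $\Omega$, Eq.~\eqref{eq:main} then implies
\begin{gather}\label{eq:sum}
\sum_{j=1}^{N_Z}\mathcal J_{z_j,k}\le md+C\Big(\eps+\frac1k\Big),
\end{gather}
although each batch contains a total of $mN_Z$.
To leading order, $d$ trainable parameters can acquire at most $d$ data-generating parameters at the full rate.
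This resembles the Gill--Massar bound for quantum measurements~\cite{GM}.
The chain rule gives no such restriction, since for $G=y-\theta$ a single step reveals the whole sample.

\sectionprl{Heavy-tailed gradient noise}
Gradient noise has also been modeled by distributions with infinite variance~\cite{Simsekli}, for which $D$ does not exist.
Equations~\eqref{eq:opt} and \eqref{eq:h} remain available.
We consider
\begin{gather}\label{eq:heavy}
G=G_0(\theta,z,\omega)+\eta\,\Psi(\omega),
\end{gather}
where the scalar $\eta$ is independent of the other random variables $\omega$, and neither law depends on $z$.
We assume that the first and second derivatives of $G_0$ in $(\theta,z)$ are continuous and uniformly bounded, that $\Psi$ is bounded, and that $\E[\Psi\Psi^\top]$ is invertible.
The density of $\eta$ is at least a constant times $\eta^{-1-\alpha}$ for large $\eta$, with $1<\alpha<2$.
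This includes regression with bounded basis functions and heavy-tailed label noise.
It also includes a nonconvex drift with isotropic stable noise, whose length and direction are $\eta$ and $\Psi$.

\emph{If $p_0$ is independent of $z$ and $\langle|\nabla_\theta\ln p_0|^2\rangle_0<\infty$, there is a constant $C$ such that, for all sufficiently small $\eps$ and all $k\ge0$,}
\begin{gather}\label{eq:levy}
\mathcal J_k\le C\eps^{2/\alpha-1}.
\end{gather}
The proof is given in the Supplementary Material, together with a linear model that attains the exponent.
In that model the chain rule gives only a constant independent of $\eps$.
With power-law tails, a smaller learning rate therefore drives the information gained per batch to zero.
The reason is that the memory of order $1/\eps$ steps contains gradient fluctuations of size $\eps^{-1/\alpha}$.

\sectionprl{Discussion}
We have shown that, at small learning rate and after an initial transient, the drift budget alone bounds the Fisher-information flow of SGD.
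A quantity that is a lower bound on the information in one gradient thereby becomes an upper bound on what the trainable parameters gain from it.
Gradient noise still matters in two ways.
It sets the metric $D^{-1}$, and it affects which regions of parameter space contribute to $\Idrift_k$.

The constant in Eq.~\eqref{eq:main} has not been optimized.
It may grow with the dimension and the batch size, and as $\Omega$ approaches points where $D$ is singular.
Equation~\eqref{eq:ou2} gives a dimension-free constant in the linear Gaussian case, and it would be useful to know when this persists for wide networks.
Our proof does not cover purely discrete data, repeated passes over a finite dataset, or optimizers with memory.
The last case may behave differently, because a buffer of squared gradients turns information in the covariance into a drift of the enlarged state.

\begin{thebibliography}{99}
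\bibitem{Li} Q. Li, C. Tai, and W. E, Proc. Mach. Learn. Res. \textbf{70}, 2101 (2017).
\bibitem{Mandt} S. Mandt, M. D. Hoffman, and D. M. Blei, J. Mach. Learn. Res. \textbf{18}(134), 1 (2017).
\bibitem{Goldt} S. Goldt and U. Seifert, Phys. Rev. Lett. \textbf{118}, 010601 (2017).
\bibitem{Weimar} M. Weimar \emph{et al.}, Fisher information flow in artificial neural networks, Phys. Rev. X \textbf{15} (2025).
\bibitem{KD} S. Kobayashi and A. Dechant, Speed limits for information acquisition in stochastic learning dynamics, arXiv:2609.08219.
\bibitem{Zamir} R. Zamir, IEEE Trans. Inf. Theory \textbf{44}, 1246 (1998).
\bibitem{OD} H. Odajima and A. Dechant, Measurement speed limit and Cram\'er-Rao bound for time-averaged estimators, arXiv:2610.32252.
\bibitem{VanVu} T. Van Vu, V. T. Vo, R. Bao, and K. Saito, Exact finite-time fluctuation-response relations for Markov processes: A martingale framework, arXiv:2611.26267.
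\bibitem{JB} O. Johnson and A. Barron, Probab. Theory Relat. Fields \textbf{129}, 391 (2004).
\bibitem{ABBN} S. Artstein, K. M. Ball, F. Barthe, and A. Naor, Probab. Theory Relat. Fields \textbf{129}, 381 (2004).
\bibitem{BCG} S. G. Bobkov, G. P. Chistyakov, and F. G\"otze, Probab. Theory Relat. Fields \textbf{159}, 1 (2014).
\bibitem{Godambe} V. P. Godambe, Ann. Math. Stat. \textbf{31}, 1208 (1960).
\bibitem{Stein} M. Stein, A. Mezghani, and J. A. Nossek, A lower bound for the Fisher information measure, arXiv:1306.2607.
\bibitem{Huber} P. J. Huber, Ann. Math. Stat. \textbf{35}, 73 (1964).
\bibitem{Fukumizu} K. Fukumizu, Neural Netw. \textbf{9}, 871 (1996).
\bibitem{GM} R. D. Gill and S. Massar, Phys. Rev. A \textbf{61}, 042312 (2000).
\bibitem{Simsekli} U. \c{S}im\c{s}ekli, L. Sagun, and M. G\"urb\"uzbalaban, Proc. Mach. Learn. Res. \textbf{97}, 5827 (2019).
\bibitem{Nummelin} E. Nummelin, Z. Wahrsch. Verw. Gebiete \textbf{43}, 309 (1978).
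\bibitem{BR} V. Bally and C. Rey, Approximation of Markov semigroups in total variation distance, Electron. J. Probab. \textbf{21} (2016).
\bibitem{BCP} V. Bally, L. Caramellino, and G. Poly, Regularization lemmas and convergence in total variation, arXiv:1907.12328.
\bibitem{Rey} C. Rey, H\"ormander properties of discrete-time Markov processes, arXiv:2401.01167.
\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions} (CRC Press, 1992), Chap.~4.
\bibitem{Stam} A. J. Stam, Inf. Control \textbf{2}, 101 (1959).
\end{thebibliography}

\clearpage
\section*{End Matter}

\sectionprl{Attainment of the drift budget}
Fix $k$ and let $\eps\to0$.
Then $\theta_j\to\theta_0$ almost surely for $j\le k$.
Both local budgets are bounded by $m\mathcal F^{\rm data}$, and $\idrift$ is continuous at $\theta_0$.
Hence $\Idrift_j\to\idrift(\theta_0)$ and the last term of Eq.~\eqref{eq:main} tends to zero.
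Summing Eq.~\eqref{eq:main} and using $\mathcal F_1\le m\mathcal F^{\rm data}$ gives the upper bound in Eq.~\eqref{eq:attain}.

For the lower bound, insert into Eq.~\eqref{eq:var} the observable
\begin{gather}
\phi(\theta)=g\big(v\cdot[(\theta-\theta_0)/\eps-ka]\big),
\end{gather}
where $g$ is bounded and continuous, and $v,a$ are frozen at $\theta_0$ and the given $z$.
At $\theta_k$, the argument of $g$ converges almost surely to $X=\sum_{j<k}\ell_\parallel(\theta_0,b_j)$.
Since $\partial_z\langle\phi\rangle_k=\langle\phi(\theta_k)\sum_{j<k}\ell(b_j)\rangle$, dominated convergence gives
\begin{gather}
\liminf_{\eps\to0}\mathcal F_k\ge2\Big\langle g(X)\sum_{j<k}\ell(b_j)\Big\rangle-\Var g(X).
\end{gather}
Taking $g$ to be the identity truncated at increasing levels, the right-hand side tends to $k\,\idrift(\theta_0)$.

\sectionprl{Order of the remainder}
Take $G=y-\theta$ with $y\sim\mathcal N(0,\mathrm e^z)$, at $z=0$, and $\Omega=[-1,1]$.
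Then $\idrift=0$ and $\inoise=1/2$.
For $\theta_0\sim\mathcal N(0,\Sigma_0)$, the iterate $\theta_j$ is a centered Gaussian with variance
\begin{gather}
\Sigma_j=(1-\eps)^{2j}\Sigma_0+\mathrm e^zN_j,\quad N_j\coloneqq\eps^2\sum_{i=0}^{j-1}(1-\eps)^{2i},
\end{gather}
so that $\mathcal F_j=(N_j/\Sigma_j)^2/2$.
Choose $\Sigma_0$ such that $\Sigma_k=2N_k$.
Then $N_{k+1}/\Sigma_{k+1}=(1+\gamma)/2$ with $\gamma=\eps^2/\Sigma_{k+1}$, and thus $\mathcal J_k\ge\gamma/4$.
Because $N_k\le\eps^2\min(k,1/\eps)$, we have $1/\gamma\le3\min(k,1/\eps)$.
This proves Eq.~\eqref{eq:lower}.
For $\eps\le1/2$ and $M\le1/\eps$, both $\Sigma_k$ and $\Sigma_{k-M}$ are at most $32\eps$, which gives the claim about $\Pr(\mathcal A_k)$.

\sectionprl{Optimal budget for linear Gaussian dynamics}
Center $\theta_{k+1}$ and use the coordinates of Eq.~\eqref{eq:ou}.
Let $\phi_{\boldsymbol n}$ be the orthonormal products of Hermite polynomials.
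The functions $P\phi_{\boldsymbol n}$ are orthogonal under $p_k$, with squared norms $\prod_i(1-\gamma_i)^{n_i}$.
The form $\mathcal V$ is therefore diagonal, with $\mathcal V(\phi_{\boldsymbol n})=1-\prod_i(1-\gamma_i)^{n_i}$.
The response is
\begin{gather}
\mathcal R(\phi)=\eps\,\partial_za\cdot\langle\nabla\phi\rangle_{k+1}+\frac{\eps^2}2\operatorname{Tr}\big[\partial_zD\,\langle\nabla^2\phi\rangle_{k+1}\big],
\end{gather}
and vanishes on $\phi_{\boldsymbol n}$ unless the degree is one or two.
On $\theta_i$, $(\theta_i^2-1)/\sqrt2$ and $\theta_i\theta_j$ with $i<j$, it equals $\eps\partial_za_i$, $\gamma_iK_{ii}/\sqrt2$ and $\sqrt{\gamma_i\gamma_j}K_{ij}$, respectively.
Summing $\mathcal R(\phi_{\boldsymbol n})^2/\mathcal V(\phi_{\boldsymbol n})$ yields Eq.~\eqref{eq:ou}.

Since $\gamma_i\le1$, the weight of each $K_{ij}^2$ in the sum is at most $\max_i\gamma_i$.
If $H$ and $D$ commute in the original coordinates, the covariance of $\theta_{k+1}$ is at least $\eps^2D\sum_{j=0}^kr^j$ with $r=(1-\eps\lambda_{\max})^2$.
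Therefore
\begin{gather}
\max_i\gamma_i\le\frac1{\sum_{j=0}^kr^j}=1-r+\frac{r^{k+1}}{\sum_{j=0}^kr^j}.
\end{gather}
This is at most $2\eps\lambda_{\max}+1/(k+1)$, which proves Eq.~\eqref{eq:ou2}.

\sectionprl{Confinement in linear regression}
Condition on $\theta_0$ with $|\theta_0-\theta_{\rm st}|\le r_0$.
For $\eps\lambda_{\max}\le1$, the mean of $\theta_k$ remains within $r_0$ of $\theta_{\rm st}$.
Since $\operatorname{Tr}D\le C(1+|\theta-\theta_{\rm st}|^2)$, the trace $\tau_k$ of the conditional covariance satisfies $\tau_0=0$ and
\begin{gather}
\tau_{k+1}\le(1-\eps\lambda_{\min})^2\tau_k+C\eps^2(1+\tau_k).
\end{gather}
For small $\eps$, this gives $\tau_k\le C\eps$ for all $k$, and Eq.~\eqref{eq:escape} follows from Chebyshev's inequality.
For the remaining $\eps$, it holds after enlarging $C$.

\sectionprl{Assumption (B) for analytic models}
For regression, choose an open box on which the density of $(x,y)$ is bounded below, and let $O$ be its $m$-fold product.
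We have $\partial G/\partial y_1=\nabla_\theta f_\theta(x_1)/m$.
If a vector $e$ is orthogonal to all these derivatives, then $e\cdot\nabla_\theta f_\theta$ vanishes on an open set of inputs, and hence everywhere by analyticity.
Thus $De=0$, and $e=0$ if $D$ is invertible.

For classification, the contribution of one sample to $mG$ is $[y-\varsigma(f_\theta(x))]\nabla_\theta f_\theta(x)$, where $y\in\{0,1\}$ and $\varsigma$ is the logistic function.
Choose a box of inputs on which both classes have densities bounded below.
Let $O$ consist of disjoint copies of its $m$-fold product, one for each assignment of labels.
If $e$ is orthogonal to all input derivatives of $G$, then $[y-\varsigma(f_\theta)]\,e\cdot\nabla_\theta f_\theta$ is constant on the box for each $y$.
So both $e\cdot\nabla_\theta f_\theta$ and $\varsigma(f_\theta)\,e\cdot\nabla_\theta f_\theta$ are constant there.
Unless $f_\theta$ is constant, $e\cdot\nabla_\theta f_\theta$ must vanish, and we conclude as before.

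\clearpage
\onecolumngrid
\setcounter{secnumdepth}{3}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\Roman{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

\begin{center}
{\large\bf Supplementary Material for\\ ``A drift-only speed limit for information acquisition in stochastic gradient descent''}
\end{center}

\section{Proof of the drift-only speed limit}

Throughout this section, $C$ denotes constants that depend on $\Omega$ and the objects in (A) and (B), but not on $\eps$, $k$ or the initial distribution.
The constant $c\le1$ is fixed in Sec.~\ref{sec:smooth}.
The symbol $\nabla$ refers to $\theta$.

We may assume that $M\ge M_0$ for any fixed integer $M_0$.
Otherwise $\eps+1/k\ge c/M_0$, and Eq.~\eqref{eq:main} follows from Eq.~\eqref{eq:h} with $h=\ell$, because $\inoise$ is bounded on $\Omega$.
Since
\begin{gather}
\eps\le1/M\le C(\eps+1/k),
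\end{gather}
it suffices to obtain a remainder $C/M$.

Sections~\ref{sec:ibp} and \ref{sec:smooth} use splitting~\cite{Nummelin} and Malliavin-type integration by parts for Markov chains, a method developed in Refs.~\cite{BR,BCP,Rey}.
We prove the local estimate that we need in full.
The cancellation of $\ell_\perp$ is carried out in Secs.~\ref{sec:cutoff} and \ref{sec:cancel}.

\subsection{Integration by parts in one batch}\label{sec:ibp}

By (B), a batch can be generated by first tossing a biased coin.
On heads, $b=b(\xi)$ with $\xi$ uniform on $O$, and we say that the batch lies in the patch.
On tails, it is drawn from the remaining part of its law.
We regard the coin and $\xi$ as part of $b$.

Let $\partial_\xi G$ be the Jacobian matrix on the patch.
For a smooth function $\nu\ge0$ with compact support in $O$, set to zero off the patch, define
\begin{gather}
Q(\theta)\coloneqq\E\big[\nu\,\partial_\xi G\,(\partial_\xi G)^\top\big].
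\end{gather}
For each $\theta\in\Omega$, (B) provides a $\nu$ for which $Q$ is positive definite near $\theta$.
By compactness, a finite sum of such functions makes $Q$ positive definite on $\Omega_{2\delta}\subset\mathcal O$ for some $\delta>0$.
Here $\Omega_\delta$ is the closed $\delta$-neighborhood of $\Omega$.
We shrink $O$ around the support of $\nu$ and assign the remainder to tails.
Each derivative of $G$ is then bounded on $\Omega_{2\delta}\times O$.

If $De=0$, then $e\cdot G$ is constant on the patch and $Qe=0$.
So $D$ is invertible on $\Omega_{2\delta}$, and (A) gives
\begin{gather}\label{eq:Sbasic}
|v|+|\nabla v|\le C,\qquad|\ell_\parallel|+|\nabla\ell_\parallel|+|\ell_\perp|+|\nabla\ell_\perp|\le CB\qquad\text{on }\Omega_{2\delta}.
\end{gather}
For $\theta\in\Omega_{2\delta}$, define
\begin{gather}
V\coloneqq\nu\,(\partial_\xi G)^\top Q^{-1},\qquad T\coloneqq(\partial_\xi G)V,\qquad\beta_i\coloneqq-\sum_\mu\frac{\partial V_{\mu i}}{\partial\xi_\mu}.
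\end{gather}
These vanish off the patch and are bounded, with bounded derivatives.
Integration by parts in $\xi$ gives, for any $u\in\mathbb R^d$ and smooth $\phi$,
\begin{gather}\label{eq:Sibp}
\E T=I,\qquad\E\beta=0,\qquad\E[(\beta\cdot u)G]=u,\qquad
\eps\,\E\big[Tu\cdot(\nabla\phi)(\theta+\eps G)\big]=\E\big[(\beta\cdot u)\,\phi(\theta+\eps G)\big].
\end{gather}

\subsection{Smoothing by the preceding steps}\label{sec:smooth}

Fix $n=d+4$.
We construct a weight $0\le\zeta\le1$, depending on the history before step $k$, with the following properties.
The measure $\tilde p\le p_k$ defined by $\int\phi\,\dd\tilde p=\langle\zeta\phi(\theta_k)\rangle$ has a density supported in $\Omega_\delta$, and
\begin{gather}\label{eq:Ssmooth}
\big\langle\mathbf 1_{\{\theta_{k-M}\in\Omega\}}(1-\zeta)\big\rangle\le\frac CM,\qquad
\nabla\tilde p=\rho\,\tilde p\quad\text{with}\quad\eps\Big(\int|\rho|^n\tilde p\Big)^{1/n}\le\frac C{\sqrt M}.
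\end{gather}

Write $\vartheta_j=\theta_{k-M+j}$ for $0\le j\le M$, and let a subscript $j$ denote evaluation at $\vartheta_j$ and its batch.
When $\vartheta_j\notin\Omega_{2\delta}$, set $T_j=I$ and $\beta_j=0$.
Then $T_j-I$ and $\beta_j$ are bounded martingale differences.
With $\bar T\coloneqq M^{-1}\sum_{j<M}T_j$, the Chebyshev and Azuma--Hoeffding inequalities give
\begin{gather}\label{eq:Smart}
\Pr\big(\|\bar T-I\|>1/8\big)\le\frac CM,\qquad\Big\langle\Big|\sum_{j<M}\beta_j\Big|^n\Big\rangle^{1/n}\le C\sqrt M .
\end{gather}
Let $\bar B=1$ on the patch and $\bar B=B$ off it, so that $|G|+|\nabla G|+|\nabla^2G|\le C\bar B$ on $\Omega_{2\delta}$.
Define the event
\begin{gather}
\mathcal G\coloneqq\Big\{\vartheta_0\in\Omega,\ \sum_{j<M}\bar B_j\le2M\,\E\bar B\Big\}.
\end{gather}
Its second condition fails with probability at most $C/M$.
The event does not depend on the values of the patch coordinates $\xi_j$.
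Since $\eps M\le c$, induction shows that on $\mathcal G$ the path stays in $\Omega_\delta$ if $c$ is small.

On $\mathcal G$, introduce the derivatives
\begin{gather}
\mathcal D_i\coloneqq\frac1{\eps M}\sum_{j<M}\sum_\mu(V_j)_{\mu i}\frac\partial{\partial\xi_{j,\mu}},\qquad i=1,\dots,d,
\end{gather}
where only batches in the patch contribute.
Conditional on $\vartheta_0$, the coins and the other batches, the $\xi_j$ are independent and uniform.
Moreover, $\vartheta_j$ does not depend on $\xi_j$.
Hence, for bounded $X$ with bounded continuous derivatives in these coordinates,
\begin{gather}\label{eq:Sdual}
\langle\mathbf 1_{\mathcal G}\,\mathcal D_iX\rangle=\langle\mathbf 1_{\mathcal G}\,X\,\Xi_i\rangle,\qquad\Xi\coloneqq\frac1{\eps M}\sum_{j<M}\beta_j .
\end{gather}
The matrices $A_j$ with columns $\mathcal D_i\vartheta_j$ satisfy
\begin{gather}\label{eq:SA}
A_0=0,\qquad A_{j+1}=(I+\eps\nabla G_j)A_j+T_j/M .
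\end{gather}
On $\mathcal G$ we have $\eps\sum_j\|\nabla G_j\|\le Cc$.
The discrete Gronwall inequality gives $\|A_j\|\le C$ and $\|A_M-\bar T\|\le Cc$, with constants independent of $c\le1$.
We fix $c$ so that the last bound is at most $1/8$ and the path stays in $\Omega_\delta$.

Next apply $\mathcal D_i$ to Eq.~\eqref{eq:SA}.
The chain rule gives $\|\mathcal D_i\nabla G_j\|\le C\bar B_j+C/(\eps M)$ and $\|\mathcal D_iT_j\|\le C/(\eps M)$.
A second use of Gronwall's inequality yields
\begin{gather}\label{eq:SDA}
\|\mathcal D_iA_M\|\le C/(\eps M).
\end{gather}

Choose a smooth function $0\le\kappa\le1$ on matrices, equal to one for $\|A-I\|\le1/4$ and zero for $\|A-I\|\ge1/2$.
Set $\zeta\coloneqq\mathbf 1_{\mathcal G}\,\kappa(A_M)^n$.
Then $\zeta=1$ on $\mathcal G\cap\{\|\bar T-I\|\le1/8\}$, which proves the first claim in Eq.~\eqref{eq:Ssmooth}.

For smooth compactly supported $\phi$, we have $(\partial_l\phi)(\vartheta_M)=\sum_i(A_M^{-1})_{il}\mathcal D_i[\phi(\vartheta_M)]$ wherever $\zeta>0$.
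Equation~\eqref{eq:Sdual} therefore gives
\begin{gather}
\int\partial_l\phi\,\dd\tilde p=\Big\langle\phi(\theta_k)\sum_i\Big[\zeta(A_M^{-1})_{il}\,\Xi_i-\mathcal D_i\big(\zeta(A_M^{-1})_{il}\big)\Big]\Big\rangle .
\end{gather}
By Eq.~\eqref{eq:SDA}, the sum has modulus at most $C\zeta^{1-1/n}[\,|\Xi|+1/(\eps M)]$.
H\"older's inequality and Eq.~\eqref{eq:Smart} imply
\begin{gather}
\Big|\int\partial_l\phi\,\dd\tilde p\Big|\le\frac C{\eps\sqrt M}\Big(\int|\phi|^{n/(n-1)}\dd\tilde p\Big)^{1-1/n}.
\end{gather}
By duality, $\nabla\tilde p=\rho\tilde p$ as distributions, with the bound on $\rho$ in Eq.~\eqref{eq:Ssmooth}.
The mollifications of $\tilde p$ are bounded in $W^{1,1}$ and have a common compact support, so they are precompact in $L^1$.
Thus $\tilde p$ has a density, which belongs to $W^{1,1}$.

\subsection{Comparison of the density at nearby points}\label{sec:cutoff}

The next step will move weight between nearby values of $\theta$.
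We therefore remove the region in which $\tilde p$ varies rapidly.

Let $\psi\coloneqq\tilde p^{1/n}$.
Applying the chain rule to $(\tilde p+t)^{1/n}$ and letting $t\downarrow0$ gives $\nabla\psi=\rho\psi/n$, and thus $\eps\|\nabla\psi\|_{L^n}\le C/\sqrt M$.
Morrey's inequality~\cite{EG} states that, for $n>d$, a function in $W^{1,n}$ has a continuous version whose oscillation on a ball of radius $r$ is at most $Cr^{1-d/n}$ times the $L^n$ norm of its gradient on that ball.
Put
\begin{gather}
r\coloneqq\eps M^{1/4},\qquad o(\theta)\coloneqq\sup_{|\theta'-\theta|\le2r}|\psi(\theta')-\psi(\theta)|,\qquad\mathcal U\coloneqq\{\theta:o(\theta)<\psi(\theta)/2\}.
\end{gather}
The set $\mathcal U$ is open, and $r\le M^{-3/4}\le\delta$ for large $M$.
Integrating the $n$th power of Morrey's inequality over the center of the ball gives
\begin{gather}\label{eq:Sbad}
\int_{\mathcal U^c}\tilde p\le2^n\int o^n\le Cr^n\|\nabla\psi\|_{L^n}^n\le CM^{-n/4}\le\frac CM .
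\end{gather}
Define
\begin{gather}
\chi\coloneqq\max\big(0,1-\operatorname{dist}(\cdot,\mathcal U)/r\big),\qquad q\coloneqq\chi\tilde p,\qquad\Gamma\coloneqq\eps(q+|\nabla q|),
\end{gather}
with $\chi=0$ if $\mathcal U$ is empty.
For fields that vanish almost everywhere on $\{\tilde p=0\}$, we use the norm $\|X\|_*^2\coloneqq\int|X|^2/\tilde p$.
Since $\int\tilde p\le1$, we have $\int|X|\le\|X\|_*$.
The pointwise bound $\Gamma\le\tilde p\,(\eps+\eps|\rho|+\mathbf 1_{\mathcal U^c})$ gives $\|\Gamma\|_*\le C/\sqrt M$.

If $\chi(\theta')>0$ and $|\theta-\theta'|\le r$, both points lie within $2r$ of a common point of $\mathcal U$.
Hence $0<\tilde p(\theta')\le3^n\tilde p(\theta)$.
Also, $\Gamma=0$ almost everywhere on $\{\chi=0\}$.
A change of variables now gives
\begin{gather}\label{eq:Sshift}
\|\Gamma\circ S\|_*\le C/\sqrt M
\end{gather}
for every $C^1$ map $S:\mathbb R^d\to\mathbb R^d$ with $|S(\theta)-\theta|\le r$ and $\|\nabla S-I\|\le1/2$.
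Every such map is a diffeomorphism.

\subsection{Cancellation of the residual score}\label{sec:cancel}

We construct $h$ such that, for every bounded $\phi$,
\begin{gather}\label{eq:Sgoal}
\E h=0,\qquad\E\int\tilde p\,(h-\ell)\,\phi(\theta+\eps G)=0,\qquad\E\int\tilde p\,h^2\le\int\tilde p\,\idrift+\frac CM .
\end{gather}
The middle identity says that a finite signed measure vanishes, so it suffices to verify it for smooth compactly supported $\phi$.
Only points of $\Omega_{2\delta}$ are involved.
Multiplying $G$ by a smooth cutoff that equals one there, we may assume that $|G|+|\nabla G|+|\nabla^2G|\le CB$ on all of $\mathbb R^d$.

\emph{Truncation.}
Let $\mathcal N\coloneqq\{B\le M^{1/8}\}$ and $\hat\ell\coloneqq\mathbf 1_{\mathcal N}(\ell_\perp-\E[\ell_\perp|\mathcal N])$.
Since $B$ has all moments, $\E[B^2\mathbf 1_{\mathcal N^c}]\le C/M^2$.
Using $\E\ell_\perp=0$, $\E[\ell_\perp G]=0$ and Eq.~\eqref{eq:Sbasic}, we find
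\begin{gather}\label{eq:Strunc}
\E\hat\ell=0,\qquad|\hat\ell|+|\nabla\hat\ell|\le CB,\qquad\E(\ell_\perp-\hat\ell)^2\le\frac C{M^2},\qquad|\E[\hat\ell G]|\le\frac CM .
\end{gather}

\emph{Representation by a current.}
For $b\in\mathcal N$ we have $\eps B\le M^{-7/8}$.
For large $M$, the maps $\Phi_s(\theta)\coloneqq\theta+s\eps G(\theta,b)$ with $0\le s\le1$ are therefore $C^2$ diffeomorphisms.
The map $S_s\coloneqq\Phi_s^{-1}\circ\Phi_1$ solves $S_s+s\eps\,G\circ S_s=\theta+\eps G$.
This equation and its first two derivatives give
\begin{gather}\label{eq:SS}
|S_s(\theta)-\theta|+\|\nabla S_s-I\|+\|\nabla^2S_s\|\le C\eps B\le\min(r,1/2).
\end{gather}
Define
\begin{gather}
w\coloneqq q\,\hat\ell\,G,\qquad W\coloneqq\int_0^1(w\circ S_s)\det\nabla S_s\,\dd s,
\end{gather}
with $W=0$ for $b\notin\mathcal N$.
Using $\E\hat\ell=0$, and then changing variables by $S_s$, we obtain
\begin{align}
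\E\int q\,\hat\ell\,\phi\circ\Phi_1
&=\E\int q\,\hat\ell\,(\phi\circ\Phi_1-\phi)
=\eps\,\E\int_0^1\dd s\int w\cdot(\nabla\phi)\circ\Phi_s\notag\\
&=\eps\,\E\int W\cdot(\nabla\phi)\circ\Phi_1 .\label{eq:Scurrent}
\end{align}

We have $\eps(|w|+|\nabla w|)\le CB^2\Gamma$.
With $S_{s,t}\coloneqq(1-t)\,\mathrm{id}+tS_s$, the fundamental theorem of calculus along segments and Eq.~\eqref{eq:SS} give, almost everywhere,
\begin{gather}
|W-w|\le CB^3\int_0^1\dd s\Big[\Gamma\circ S_s+\int_0^1\Gamma\circ S_{s,t}\,\dd t\Big],\qquad
\eps|\nabla W|\le CB^2\int_0^1\Gamma\circ S_s\,\dd s .
\end{gather}
Equation~\eqref{eq:Sshift} applies to all these maps.
Since also $\|w\|_*\le CB^2$ and, by Eq.~\eqref{eq:Strunc}, $\|\E w\|_*\le C/M$, it follows that
\begin{gather}\label{eq:SW}
\|W-w\|_*+\eps\|\nabla W\|_*\le\frac{CB^3}{\sqrt M},\qquad\|W\|_*\le CB^3,\qquad\|\E W\|_*\le\frac C{\sqrt M}.
\end{gather}
The last estimate is the cancellation that results from $\E[\ell_\perp G]=0$.

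\emph{Conversion of the current into a score.}
Let $R\coloneqq(I+\eps\nabla G)^{-1}$ for batches in $\mathcal N$ or in the patch.
For all other batches $W=T=0$, and we set $R=I$.
On $\Omega_{2\delta}$ and for large $M$, we have $\|R\|\le2$ and $\|R-I\|+\|\nabla R\|\le C\eps B$.
Thus $\E[RT]=I+O(\eps)$ is invertible and has a bounded gradient.
Define
\begin{gather}\label{eq:Su}
u\coloneqq(\E[RT])^{-1}\E[RW],\qquad Y\coloneqq R(W-Tu),\qquad\mathcal H\coloneqq\beta\cdot u-\eps\nabla\cdot Y .
\end{gather}
These fields vanish almost everywhere on $\{\tilde p=0\}$, and $Y$ is a compactly supported $W^{1,1}$ function of $\theta$.
The choice of $u$ ensures $\E Y=0$ at each $\theta$, and hence $\E\mathcal H=0$.
By the chain rule,
\begin{gather}
W\cdot(\nabla\phi)\circ\Phi_1=Tu\cdot(\nabla\phi)\circ\Phi_1+Y\cdot\nabla(\phi\circ\Phi_1).
\end{gather}
We insert this into Eq.~\eqref{eq:Scurrent}, use Eq.~\eqref{eq:Sibp} on the first term, and integrate the second by parts in $\theta$.
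The result is
\begin{gather}
\E\int q\,\hat\ell\,\phi\circ\Phi_1=\E\int\mathcal H\,\phi\circ\Phi_1 .
\end{gather}
Consequently,
\begin{gather}
h\coloneqq\ell-\chi\hat\ell+\mathcal H/\tilde p
\end{gather}
has the first two properties in Eq.~\eqref{eq:Sgoal}.

\emph{Cost of the new score.}
Equations~\eqref{eq:SW} and \eqref{eq:Su}, with $\eps\le1/M$, imply
\begin{gather}\label{eq:Sest}
\|u-\E W\|_*\le C\eps,\qquad\|u\|_*+\eps\|\nabla u\|_*\le\frac C{\sqrt M},\qquad\|Y\|_*\le CB^3,\qquad\eps\|\nabla Y\|_*\le\frac{CB^4}{\sqrt M}.
\end{gather}
In particular, $\E\|\mathcal H\|_*^2\le C/M$.
Write
\begin{gather}
h=\ell_\parallel+h',\qquad h'=(1-\chi)\ell_\perp+\chi(\ell_\perp-\hat\ell)+\mathcal H/\tilde p .
\end{gather}
By Eqs.~\eqref{eq:Sbad}, \eqref{eq:Strunc} and \eqref{eq:Sest}, $\E\int\tilde p\,h'^2\le C/M$.

It remains to show that the cross term $\E\int\tilde p\,\ell_\parallel h'$ is also $O(1/M)$.
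The first part of $h'$ contributes zero, because $\E[\ell_\parallel\ell_\perp]=0$.
The second contributes $O(1/M)$ by Eq.~\eqref{eq:Strunc}.
For the third, Eqs.~\eqref{eq:Sibp} and \eqref{eq:Sest} give
\begin{gather}
\E\int\ell_\parallel\mathcal H=\int v\cdot u+\eps\,\E\int Y\cdot\nabla\ell_\parallel=\E\int v\cdot W+O(\eps).
\end{gather}
Undoing the change of variables in $W$, and using Eqs.~\eqref{eq:Sbasic}, \eqref{eq:Strunc} and \eqref{eq:SS},
\begin{gather}
\E\int v\cdot W=\E\int_0^1\dd s\int(v\circ S_s^{-1})\cdot w=\int q\,v\cdot\E[\hat\ell G]+O(\eps)=O(1/M).
\end{gather}
Since $\E\ell_\parallel^2=\idrift$, this proves Eq.~\eqref{eq:Sgoal}.

\subsection{Completion of the proof}

For a fixed observable $\phi$, the quantity $2\mathcal R(\phi)-\mathcal V(\phi)$ is an integral against $p_k$.
We split this measure into $\tilde p$ and $p_k-\tilde p$, both nonnegative.
We complete the square with the score $h$ on the first part and with $\ell$ on the second.
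This gives
\begin{align}
2\mathcal R(\phi)-\mathcal V(\phi)&\le\E\int\tilde p\,h^2+\int(\idrift+\inoise)\,\dd(p_k-\tilde p)\notag\\
&\le\Idrift_k+\frac CM+\big\langle(1-\zeta)\,\inoise(\theta_k)\big\rangle .
\end{align}
Outside $\mathcal A_k$, we have $\theta_{k-M}\in\Omega$ and $\inoise(\theta_k)\le C$.
By Eq.~\eqref{eq:Ssmooth}, the last average is at most $\langle\mathbf 1_{\mathcal A_k}\inoise(\theta_k)\rangle+C/M$.
Taking the supremum over $\phi$ and using Eq.~\eqref{eq:opt} proves Eq.~\eqref{eq:main}.

\section{Proof of the heavy-tailed speed limit}

For the model in Eq.~\eqref{eq:heavy}, we take the observables in Eqs.~\eqref{eq:var}--\eqref{eq:h} to be bounded with bounded continuous gradient.
This class is preserved by $P$ and is dense in $L^2(p_k)$, so it gives the same Fisher information.
Each iterate has a bounded derivative in $z$ at fixed noise.
This justifies Eq.~\eqref{eq:total}, with
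\begin{gather}\label{eq:SR}
\mathcal R(\phi)=\eps\big\langle\partial_zG_0\cdot(\nabla\phi)(\theta_{k+1})\big\rangle .
\end{gather}
Constants may now depend on the model and on $p_0$, but not on $\eps$ or $k$.

\subsection{Integration by parts in the tail}

Let $\pi$ be the density of $\eta$ and $H=\E[\Psi\Psi^\top]$.
Fix a smooth probability density $\nu_1$ supported in $[1,2]$, and set $\nu(\eta)=\nu_1(\eta/\Lambda)/\Lambda$ for a large scale $\Lambda$.
Define
\begin{gather}
T\coloneqq\frac{\nu(\eta)}{\pi(\eta)}\Psi\Psi^\top H^{-1},\qquad\beta\coloneqq-\frac{\nu'(\eta)}{\pi(\eta)}H^{-1}\Psi,
\end{gather}
both zero for $\eta\notin[\Lambda,2\Lambda]$.
Integration by parts in $\eta$ gives the last identity in Eq.~\eqref{eq:Sibp}.
Since $\pi\ge\Lambda^{-1-\alpha}/C$ on $[\Lambda,2\Lambda]$,
\begin{gather}\label{eq:Stail}
\E T=I,\qquad\E[\beta|\omega]=0,\qquad\E\|T\|\le C,\qquad\E\|T\|^2\le C\Lambda^\alpha,\qquad\E|\beta|^2\le C\Lambda^{\alpha-2}.
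\end{gather}
For small $\eps$, the matrix $R\coloneqq(I+\eps\nabla G_0)^{-1}$ exists, does not depend on $\eta$, and satisfies $\|R-I\|+\|\nabla R\|\le C\eps$.

Let $\rho_k\coloneqq\nabla\ln p_k$ and $J_k\coloneqq\langle|\rho_k|^2\rangle_k$, and suppose that $J_k<\infty$.
For a bounded field $Y(\theta,b)$ with bounded continuous gradient, integration by parts in $\theta$ gives
\begin{gather}\label{eq:Stheta}
\big\langle R^{-1}Y\cdot(\nabla\phi)(\theta_{k+1})\big\rangle=-\big\langle(\rho_k\cdot Y+\nabla\cdot Y)\,\phi(\theta_{k+1})\big\rangle .
\end{gather}

\subsection{Smoothness uniformly in time}

As in Stam's convolution inequality~\cite{Stam}, we share a derivative between the old state and the new noise.
For a constant $\lambda>0$, put $N\coloneqq R(I-\lambda\eps T)$.
Every vector $e$ can be written as $e=R^{-1}Ne+\lambda\eps Te$.
Apply Eq.~\eqref{eq:Stheta} to the first term and integration by parts in $\eta$ to the second.
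This shows that $\rho_{k+1}$ is the conditional mean, given $\theta_{k+1}$, of $N^\top\rho_k+g$, where $g_j\coloneqq\sum_i\partial_iN_{ij}-\lambda\beta_j$.
By Jensen's inequality,
\begin{gather}\label{eq:SJ}
J_{k+1}\le\big\langle\rho_k^\top\E[NN^\top]\rho_k+2\rho_k\cdot\E[Ng]+\E|g|^2\big\rangle_k .
\end{gather}
Expanding $NN^\top$ and using Eq.~\eqref{eq:Stail}, we find a constant $C_0$, independent of $\lambda$ and $\Lambda$, such that
\begin{gather}
\E[NN^\top]\preceq\big(1+C_0\eps-2\lambda\eps+C_0\lambda\eps^2+C_0\lambda^2\eps^2\Lambda^\alpha\big)I .
\end{gather}
Choose $\lambda=C_0+2$ and fix $\Lambda$ by $C_0\lambda^2\eps\Lambda^\alpha=1$.
For small $\eps$, the right-hand side is at most $(1-2\eps)I$.

Let $\Delta\coloneqq\eps^{2/\alpha-1}$.
Then $\Lambda^{\alpha-2}\le C\Delta$, and $\eps\le\Delta$ because $\alpha>1$.
We have $\E\|N\|^2\le C$ and $\E\|\nabla N\|^2\le C\eps^2$, so that $\E|g|^2\le C\Delta$.
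Since $\E[R\beta]=0$,
\begin{gather}
|\E[N\beta]|=\lambda\eps\,|\E[RT\beta]|\le C\eps\Lambda^{\alpha/2}\sqrt\Delta\le C\sqrt{\eps\Delta},
\end{gather}
and therefore $|\E[Ng]|\le C\sqrt{\eps\Delta}$.
Equation~\eqref{eq:SJ} becomes
\begin{gather}
J_{k+1}\le(1-2\eps)J_k+C\sqrt{\eps\Delta J_k}+C\Delta\le(1-\eps)J_k+C\Delta .
\end{gather}
Because $J_0$ is finite and $\Delta/\eps\ge1$, induction gives $J_k\le C\Delta/\eps$ for all $k$.

\subsection{Bound on the flow and optimality of the exponent}

Define
\begin{gather}
u\coloneqq(\E[RT])^{-1}\E[R\,\partial_zG_0],\qquad Y\coloneqq R(\partial_zG_0-Tu),\qquad h\coloneqq\beta\cdot u-\eps(\rho_k\cdot Y+\nabla\cdot Y).
\end{gather}
Since $\E[RT]=I+O(\eps)$ with a gradient of order $\eps$, the field $u$ and its gradient are bounded.
Moreover, $\E Y=0$ and $\E[|Y|^2+|\nabla Y|^2]\le C\Lambda^\alpha\le C/\eps$, uniformly in $\theta$.
It follows that $\E h=0$.
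Writing $\partial_zG_0=Tu+R^{-1}Y$ in Eq.~\eqref{eq:SR} and applying the two integrations by parts gives $\mathcal R(\phi)=\langle h\,\phi(\theta_{k+1})\rangle$.
By Eqs.~\eqref{eq:opt} and \eqref{eq:h},
\begin{gather}
\mathcal J_k\le\langle h^2\rangle\le C\Delta+C\eps(1+J_k)\le C\Delta,
\end{gather}
which proves Eq.~\eqref{eq:levy}.

To see that the exponent is optimal, take $d=1$ and $G=z+\eta-\theta$.
Let $\eta$ and $\theta_0$ be standard symmetric $\alpha$-stable variables, whose location Fisher information $I_\alpha$ is finite and positive.
With $\mu_k\coloneqq(1-\eps)^k$, the iterate $\theta_k$ is stable with location $(1-\mu_k)z$ and scale $\sigma_k$, where
\begin{gather}
\sigma_k^\alpha=\sigma_\infty^\alpha+(1-\sigma_\infty^\alpha)\mu_k^\alpha,\qquad
\sigma_\infty^\alpha=\frac{\eps^\alpha}{1-(1-\eps)^\alpha}=\frac{\eps^{\alpha-1}}\alpha\,[1+O(\eps)].
\end{gather}
Hence $\mathcal F_k=I_\alpha(1-\mu_k)^2/\sigma_k^2$.
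It takes $O(1/\eps)$ steps for $\mu_k$ to fall from $2\sigma_\infty$ to $\sigma_\infty$.
During these steps, $\mathcal F_k$ increases by
\begin{gather}
I_\alpha\sigma_\infty^{-2}\big[2^{-2/\alpha}-(1+2^\alpha)^{-2/\alpha}+o(1)\big],
\end{gather}
which is of order $\eps^{2/\alpha-2}$.
At least one step therefore has a flow of order $\eps^{2/\alpha-1}$.
The chain-rule bound for the same model is the constant $I_\alpha$.

\end{document}
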